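\documentclass{amsart}

\usepackage{amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\ex}{\mathrm{ex}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Trickle-down processes with arbitrary routing]{Trickle-down processes with arbitrary routing chains and their boundaries}
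\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A trickle-down process grows a subset of a directed acyclic graph by passing particles from vertex to vertex under the control of independent routing chains. Evans, Gr\"ubel and Wakolbinger described its Doob-Martin boundary under a hypothesis that ties the boundary of each routing chain to limiting proportions. We remove this hypothesis. For every such graph and all routing chains we identify the extremal harmonic functions, the tail $\sigma$-field, the sequences that converge to a given harmonic boundary point, and the whole compactification. The extremal boundary is assembled explicitly from those of the routing chains. The whole boundary, in contrast, can have any positive dimension while the graph and the boundaries of the routing chains stay fixed. We give sharp conditions for all boundary points to be extremal. We also settle a case left open by those authors: the compactification of the Catalan tree process of Luczak and Winkler is the space of all rooted binary trees, and its boundary points are all extremal.
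\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{S:intro}

In a \emph{trickle-down process}, particles enter a directed acyclic graph at its root, one after another. A vacant vertex keeps the first particle that reaches it. An occupied vertex hands each arriving particle to one of its successors, as directed by a Markov chain, called its \emph{routing chain}, that counts the particles sent along each outgoing edge. Evans, Gr\"ubel and Wakolbinger \cite{EGW} introduced this construction as a common setting for search trees, recursive trees and other growing random structures.

Since the routing chains are independent, one would like to assemble the Doob-Martin boundary of the process from their boundaries. The main result of \cite{EGW}, Theorem~4.14, does so under the seven-part Hypothesis~4.6 (we use the numbering of the arXiv version). That hypothesis requires the boundary points of each routing chain to correspond to the limiting proportions of particles sent along the edges, and it requires an edge of proportion zero to carry at most one particle in the conditioned chain. It excludes several examples of \cite{EGW} itself. The Mallows and $q$-binomial tree processes are treated there separately, and the compactification of the Catalan tree process of Luczak and Winkler \cite{LW} is left open.

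A small example shows what a general theory must take into account. Suppose that a vertex $v$ has two predecessors, each of which sends it exactly one particle. The proportion of particles that reach $v$ is zero. Nevertheless $v$ routes one particle, and the tail $\sigma$-field remembers where that particle went. Thus we must count particles and not only measure their proportions. Now add a third predecessor that is governed by a P\'olya urn. Along a sequence of states it may send $\sqrt n$ out of $n$ particles to $v$, although the limiting conditioned urn sends none. These surplus particles bias the one decision that $v$ makes in the limit, and they produce boundary points that are not extremal. Thus the extremal boundary and the whole boundary need different descriptions.

Our main result, Theorem~\ref{T:main}, provides both, with no assumption on the routing chains. An extremal harmonic function corresponds to a choice, at each vertex, of an extremal boundary point of the routing chain if infinitely many particles arrive there, and of a final state of the appropriate size otherwise. Convergence to a harmonic boundary point is convergence of the Martin kernel of each routing chain up to a level that we call the \emph{load} of the vertex. The whole compactification is obtained by gluing compact spaces, one for each routing chain, along records of particle numbers. For \emph{steady} routing chains, which include all the urn and Chinese restaurant models of \cite{EGW}, these records are elements of $\bN_0\cup\{\infty\}$ attached to the edges. In general they lie in a Stone-\v Cech compactification, and the description is correspondingly less explicit.

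The paper is organized as follows. Sections~\ref{S:construction} and~\ref{S:background} recall the construction and the potential theory that we use. Section~\ref{S:main} contains the main theorem and the identification of the tail $\sigma$-field.

In Section~\ref{S:surplus} we determine when surplus particles can be ignored. This recovers the description in \cite[Theorem~4.14]{EGW} on trees, and we show that on other graphs that theorem needs an additional assumption. For finitely branching routing chains with positive transition probabilities we obtain necessary and sufficient conditions for all boundary points to be extremal, both on a given tree and on all graphs at once.

The strongest statement one might hope for is that the boundaries of the routing chains always determine the whole boundary. Section~\ref{S:prescribed} disproves it. On the binary tree, every non-empty closed subset of the Hilbert cube that is stable under changing a coordinate to $0$ or $1$ occurs as a boundary, while the boundaries of the routing chains are merely its one-dimensional projections.

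Section~\ref{S:Catalan} treats the Catalan tree process. Its compactification turns out to be the space of all finite and infinite rooted binary trees with the product topology. In particular, although the process almost surely grows a tree with a single infinite path, there is exactly one Doob transform that grows any prescribed infinite tree.

The later work on boundaries of growing trees that is known to us concerns particular models: search trees and recursive trees \cite{G,GM}, R\'emy's chain \cite{EGW2}, radix sort trees \cite{EW} and unlabeled non-plane trees \cite{Z}. For products of Markov chains, the factorization of extremal harmonic functions is classical \cite{PW}, and the non-extremal boundary points are known to be the harder part of the problem \cite{W}. Our situation differs in that each factor runs on a clock driven by other factors, and this clock may stop. Our starting point, the product formula for the Martin kernel, is from \cite{EGW}, as is the observation, made there in examples, that Doob transforms can again be trickle-down processes.

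\section{The trickle-down construction}
\label{S:construction}

We use the setting of \cite[Section~2]{EGW}. Let $\II$ be a countable directed acyclic graph with a root $\hat 0$ from which each vertex is reached by at least one, and only finitely many, directed paths. Write $u\to v$ for an edge and $u\le v$ if a directed path, possibly of length zero, leads from $u$ to $v$. Put $\alpha(v):=\{u:u\to v\}$ and $\beta(u):=\{v:u\to v\}$. Each $\beta(u)$ is assumed non-empty, and it may be infinite.

The sets $\{u:u\le v\}$ are finite. We can therefore fix an enumeration $\hat 0=u_0,u_1,\ldots$ of $\II$ in which every vertex comes after its predecessors. Inductions and recursions on $\II$ follow this enumeration.

A \emph{routing chain} at $u$ is a Markov chain $Y^u=(Y^u_k)_{k\in\bN_0}$ in $\bN_0^{\beta(u)}$ that starts at $0$ and at each step adds one of the coordinate vectors $e_v$, $v\in\beta(u)$. Its state space $\SSS^u$ consists of the vectors that it visits with positive probability. The \emph{size} of $\xi\in\SSS^u$ is $|\xi|:=\sum_v\xi^v$.

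Take independent routing chains $Y^u$, $u\in\II$. At time $0$ only the root is occupied, and at each time $n\ge1$ a new particle arrives there. The $k^{\mathrm{th}}$ particle that finds $u$ occupied moves on to the vertex $v$ with $Y_k^u-Y_{k-1}^u=e_v$. A particle stays at the first vacant vertex that it meets. Let $A_n^u$ be the number of particles passed on by $u$ up to time $n$, and put $X_n^u:=Y^u_{A_n^u}$. Then
\begin{equation}
\label{E:clocks}
A_n^{\hat 0}=n,\qquad
A_n^v=\Big(\sum_{u\in\alpha(v)}(X_n^u)^v-1\Big)_+,\quad v\ne\hat 0.
\end{equation}
The clock $A^v$ starts at $0$, has increments in $\{0,1\}$, and is a function of $(Y^u)_{u<v}$. In particular, it is independent of $Y^v$. Put $A_\infty^v:=\lim_nA_n^v=\lim_n|X_n^v|$.

The \emph{trickle-down chain} is the Markov chain $X_n:=(X_n^u)_{u\in\II}$. Let $\SSS$ be the set of states that it visits with positive probability, and put $|x|:=|x^{\hat 0}|$. A state has only finitely many non-zero components, because only finitely many vertices are occupied at any time.

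\begin{lemma}
\label{L:states}
The set $\SSS$ consists of all $x\in\prod_u\SSS^u$ such that
\begin{equation}
\label{E:balance}
|x^v|=\Big(\sum_{u\in\alpha(v)}(x^u)^v-1\Big)_+,\quad v\ne\hat 0.
\end{equation}
A solution of \eqref{E:balance} on a set of vertices that is closed under taking predecessors extends to an element of $\SSS$.
\end{lemma}

\begin{proof}
States satisfy \eqref{E:balance} by \eqref{E:clocks}. Conversely, let $x$ be a solution and $n:=|x^{\hat 0}|$. If each $Y^u$ follows a trajectory through $x^u$, then induction on $\II$ gives $A_n^u=|x^u|$, and so $X_n=x$. Hence only finitely many $x^u$ are non-zero, and the event that each $Y^u$ visits $x^u$ has positive probability. The last assertion follows by recursion, since each $\SSS^u$ has states of every size.
\end{proof}

\section{Background on Doob-Martin compactifications}
\label{S:background}

Each of the chains $X$ and $Y^u$ has a countable state space $E=\bigsqcup_nE_n$, starts at the only point $e$ of $E_0$, and moves from $E_n$ to $E_{n+1}$. In this section $X$ denotes any such chain and $P$ its transition matrix. For $x\in E_n$ put $|x|:=n$ and $\pi(x):=\bP\{X_n=x\}>0$. The \emph{Martin kernel} is
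\[
K(x,y):=\frac{\bP\{X_{|x|}=x\mid X_{|y|}=y\}}{\pi(x)}\quad\text{if }|x|\le|y|,
\]
and $K(x,y):=0$ otherwise. Note that $K(x,y)\le1/\pi(x)$. Identify $y$ with the function $K(\cdot,y)$. The \emph{Doob-Martin compactification} $\bar E$ is the closure of $E$ under pointwise convergence, and the \emph{boundary} is $\partial E:=\bar E\setminus E$. A point $\theta\in\bar E$ is thus a function on $E$, whose value at $x$ we also write as $K(x,\theta)$.

A function $h\ge0$ is \emph{excessive} if $Ph\le h$ and \emph{harmonic} if $Ph=h$. We always normalize by $h(e)=1$. Every point of $\bar E$ is excessive. The \emph{$h$-transform} starts at $e$ and has the possibly substochastic transition matrix $P(x,y)h(y)/h(x)$. If $\tau\le\infty$ is the number of steps it makes, its law $\bP_h$ is given by
\begin{equation}
\label{E:transform}
\bP_h\{\tau\ge n,\,X_0=x_0,\ldots,X_n=x_n\}
=h(x_n)\,\bP\{X_0=x_0,\ldots,X_n=x_n\}.
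\end{equation}
Hence $\sum_{x\in E_n}\pi(x)h(x)=\bP_h\{\tau\ge n\}\le1$, and $h$ is harmonic if and only if $\tau=\infty$ almost surely. All transforms have the same backward transition probabilities. The transform by $y\in E$ is the chain conditioned to visit $y$ and stopped there. For harmonic $h$,
\begin{equation}
\label{E:mean}
h(x)=\bE_h[K(x,X_n)],\quad n\ge|x|.
\end{equation}

Write $\partial_\ex E$ for the set of \emph{extremal} harmonic functions, that is, the extreme points of the convex set of normalized harmonic functions. We use the following standard facts; see \cite{D}, \cite[Chapter~10]{KSK} and, for the present setting, \cite[Section~3]{EGW}.
\begin{itemize}
\item[(F1)] Almost surely $X_n$ converges in $\bar E$ to a point of $\partial_\ex E$. The limit generates the tail $\sigma$-field up to null sets.
\item[(F2)] For harmonic $h$ the following are equivalent: $h$ is extremal; the tail $\sigma$-field is $\bP_h$-trivial; $X_n\to h$ holds $\bP_h$-almost surely. In particular, an extremal $h$ lies in $\partial E$ and is the limit of states $y_n$ with $|y_n|=n$.
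\end{itemize}

Call the chain \emph{locally finite} if every $E_n$ is finite. In that case the rows of $P$ have finite support, so limits of states with $|y_n|\to\infty$ are harmonic. These limits make up $\partial E$, and a sequence of states that converges to a state is eventually constant. If all routing chains are locally finite, then so is the trickle-down chain, because each particle has only finitely many possible routes.

\section{Compactification for arbitrary routing chains}
\label{S:main}

We write $K,\pi$ for the quantities belonging to the trickle-down chain and $K^u,\pi^u$ for those belonging to $Y^u$.

\subsection{Products of kernels and loads}

Let $\Pi$ be the compact metrizable space $\prod_u\bar\SSS^u$. For $\eta\in\Pi$ define a function $\Phi(\eta)$ on $\SSS$ by
\begin{equation}
\label{E:Phi}
\Phi(\eta)(x):=\prod_{u\in\II}K^u(x^u,\eta^u).
\end{equation}
Factors with $x^u=0$ equal $1$, so $\Phi$ is continuous for pointwise convergence. By \cite[Corollary~4.2]{EGW}, which needs no hypothesis, $\Phi(y)=K(\cdot,y)$ for $y\in\SSS$. Consequently
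\begin{equation}
\label{E:closure}
\bar\SSS=\Phi(\cA),\quad\text{where $\cA$ is the closure of $\SSS$ in $\Pi$,}
\end{equation}
and $\bar\SSS$ carries the quotient topology. We have to identify $\cA$, to decide when two families have the same image, and to find the extremal images.

For $\eta\in\Pi$, let $\bQ_\eta$ be a probability measure under which the pairs $(Y^u,\tau^u)$ are independent and $(Y_k^u)_{k\le\tau^u}$ is the $\eta^u$-transform of the routing chain at $u$. If $\tau^u<\infty$, continue $Y^u$ afterwards with its original transition matrix. Then $A_n^u$ and $X_n$ are defined for all $n$. Put
\[
\tau:=\sup\{n:A_n^u\le\tau^u\text{ for all }u\in\II\}.
\]

\begin{lemma}
\label{L:product}
The function $\Phi(\eta)$ is excessive, and under $\bQ_\eta$ the process $(X_n)_{n\le\tau}$ is the $\Phi(\eta)$-transform of the trickle-down chain. In particular, $\Phi(\eta)$ is harmonic if and only if $A_\infty^u\le\tau^u$ almost surely for all $u$.
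\end{lemma}

\begin{proof}
Let $x_0,\ldots,x_n$ be a possible path of $X$, and let $\gamma^u$ be the sequence $x_0^u,\ldots,x_n^u$ with repetitions removed. The chain $X$ follows this path if and only if each $Y^u$ begins with $\gamma^u$. On that event, $\tau\ge n$ if and only if $\tau^u\ge|x_n^u|$ for all $u$. Applying \eqref{E:transform} at each vertex gives
\[
\bQ_\eta\{\tau\ge n,\,X_0=x_0,\ldots,X_n=x_n\}
=\Phi(\eta)(x_n)\,\bP\{X_0=x_0,\ldots,X_n=x_n\}.
\]
Summing over the one-step extensions of a path shows that $\Phi(\eta)$ is excessive. The other assertions follow from \eqref{E:transform}.
\end{proof}

\begin{definition}
The \emph{load} of a vertex $u$ under a harmonic function $h$ on $\SSS$ is
\[
c^u(h):=\sup\{|x^u|:x\in\SSS,\ h(x)>0\}\in\bar\bN_0:=\bN_0\cup\{\infty\}.
\]
\end{definition}

The load is the essential supremum of $A_\infty^u$ under $\bP_h$. If $h=\Phi(\eta)$, it is also the essential supremum of $A^u_\infty$ under $\bQ_\eta$, and so it depends only on $(\eta^w)_{w<u}$. The next lemma recovers the factors of $h$ up to the loads, whatever the zeros of $h$ may be.

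\begin{lemma}
\label{L:recover}
If $h=\Phi(\eta)$ is harmonic, then for $u\in\II$ and $\xi\in\SSS^u$,
\begin{equation}
\label{E:recover}
\bP_h\{X^u\text{ visits }\xi\}
=\bP_h\{A_\infty^u\ge|\xi|\}\,\pi^u(\xi)\,K^u(\xi,\eta^u).
\end{equation}
The first factor on the right is positive if and only if $|\xi|\le c^u(h)$.
\end{lemma}

\begin{proof}
Under $\bQ_\eta$ the chain $X$ has law $\bP_h$ and $A_\infty^u\le\tau^u$. The clock skips no integer. Hence, up to a null set, $X^u$ visits $\xi$ if and only if both $\{A_\infty^u\ge|\xi|\}$ and $\{\tau^u\ge|\xi|,\,Y^u_{|\xi|}=\xi\}$ occur. These two events are independent.
\end{proof}

\subsection{Counting particles at infinity}

We extend sizes and coordinates from $\SSS^u$ to $\bar\SSS^u$. For $\theta\in\bar\SSS^u$ and $v\in\beta(u)$ put
\[
|\theta|:=\sup\{|\xi|:K^u(\xi,\theta)>0\},\qquad
\theta^v:=\sup\{\xi^v:K^u(\xi,\theta)>0\}.
\]
For a state these are its usual size and coordinates, and $|\theta|=\infty$ for harmonic $\theta$. The coordinates are lower semicontinuous:
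\begin{equation}
\label{E:lsc}
\zeta_n\to\theta\quad\text{implies}\quad\liminf_n\zeta_n^v\ge\theta^v.
\end{equation}
If $\theta\in\partial_\ex\SSS^u$, then under the $\theta$-transform
\begin{equation}
\label{E:deterministic}
Y_k^u\to\theta\quad\text{and}\quad(Y_k^u)^v\to\theta^v\quad\text{almost surely}.
\end{equation}
Indeed, $\lim_k(Y^u_k)^v$ is tail measurable, so by (F2) it equals its essential supremum.

\begin{definition}
Let $\cB$ be the set of \emph{balanced} families: those $\eta\in\Pi$ that satisfy $|\eta^{\hat 0}|=\infty$ and
\[
|\eta^v|=\Big(\sum_{u\in\alpha(v)}(\eta^u)^v-1\Big)_+,\quad v\ne\hat 0.
\]
Let $\cB_\ex$ be the set of $\eta\in\cB$ with $\eta^u\in\SSS^u\cup\partial_\ex\SSS^u$ for all $u$.
\end{definition}

The inequality in \eqref{E:lsc} can be strict, so limits of states need not be balanced. To describe $\cA$ we record the particle numbers separately. We do this in two ways.

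The first way works for all routing chains. As in \cite{DF}, place all particles at the root at once and let the vertices pass them on in turn. Let $W$ be the set of finitely supported functions $s:\II\to\bN_0$, which record the numbers of waiting particles. Let $F^u$ be the set of triples $(\xi,s,s')\in\SSS^u\times W\times W$ with
\[
|\xi|=(s^u-1)_+,\qquad s'=s-s^ue_u+\xi,
\]
where for $u=\hat 0$ we also require $s=(|\xi|+1)e_{\hat 0}$. Let $\check W$ be the Stone-\v Cech compactification of the discrete space $W$, and let $\check\SSS^u$ be the closure of $F^u$ in $\bar\SSS^u\times\check W\times\check W$. This space involves no routing chain other than $Y^u$.

The second way is much more economical. Let $\hat\SSS^u$ be the closure of the image of $\SSS^u$ under the map
\[
\xi\mapsto\big(\xi,|\xi|,(\xi^v)_{v\in\beta(u)}\big)\in
\bar\SSS^u\times\bar\bN_0\times\bar\bN_0^{\beta(u)}.
\]

\begin{definition}
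The routing chain $Y^u$ is \emph{steady} if every point of $\hat\SSS^u$ of the form $(\theta,\infty,m)$ is the limit of states $\zeta_n$ with $|\zeta_n|=n$.
\end{definition}

\begin{example}
For P\'olya urns, independent routing to finitely many successors, and Chinese restaurant processes, states with $|\zeta_n|\to\infty$ converge if and only if the proportions $\zeta_n^i/|\zeta_n|$ converge, and their limits $\rho^i$ determine the boundary point; see \cite{BK} and \cite[Examples~4.7 and~4.8, Section~6.2]{EGW}. These chains are steady. Given a point $(\rho,\infty,m)$ of $\hat\SSS^u$ and a finite $r\le\#\beta(u)$, build a state of large size $n$ as follows. Give a successor $i\le r$ with $\rho^i=0$ exactly $\min\{m^i,\lfloor\sqrt n\rfloor\}$ particles. Give the other successors $i\le r$ each $\rho^in+o(n)$ particles. If $\rho^1+\cdots+\rho^r<1$, give the rest to successor $r+1$. Take $r=\#\beta(u)$ if this is finite, and otherwise let $r$ grow sufficiently slowly with $n$.

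The Mallows and $q$-binomial urns are also steady. Their state space is $\bN_0^2$, and convergence in $\bar\bN_0^2$ implies Doob-Martin convergence \cite[Sections~7.2 and~8.1]{EGW}. Proposition~\ref{P:urn} below shows the same for the Catalan urn.
\end{example}

\subsection{The main theorem}

\begin{theorem}
\label{T:main}
The following hold for every trickle-down chain.
\begin{itemize}
\item[(i)] The map $\Phi$ is a bijection from $\cB_\ex$ onto $\partial_\ex\SSS$. For $\eta\in\cB_\ex$ the load of $u$ under $\Phi(\eta)$ is $|\eta^u|$.
\item[(ii)] Let $h=\Phi(\eta)$ be harmonic, where $\eta\in\Pi$. For $\eta'\in\Pi$ we have $\Phi(\eta')=h$ if and only if
\begin{equation}
\label{E:fiber}
K^u(\xi,\eta'^u)=K^u(\xi,\eta^u)\quad\text{whenever $u\in\II$ and $|\xi|\le c^u(h)$.}
\end{equation}
For a sequence $(\eta_n)$ in $\Pi$, and in particular for a sequence of states, $\Phi(\eta_n)\to h$ if and only if $K^u(\xi,\eta_n^u)\to K^u(\xi,\eta^u)$ for the same pairs $(u,\xi)$.
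\item[(iii)] The compactification $\bar\SSS$ is the image under $\Phi$ of the set of $\eta\in\Pi$ for which there are $p_0,p_1,\ldots\in\check W$ with
\[
(\eta^{u_k},p_k,p_{k+1})\in\check\SSS^{u_k},\quad k\in\bN_0.
\]
\item[(iv)] If $Y^u$ is steady for all $u\ne\hat 0$, then $\bar\SSS$ is the image under $\Phi$ of the set of $\eta\in\Pi$ for which there are $k^u$ and $m^u$, $u\in\II$, with $(\eta^u,k^u,m^u)\in\hat\SSS^u$ and
\[
k^v=\Big(\sum_{u\in\alpha(v)}(m^u)^v-1\Big)_+,\quad v\ne\hat 0.
\]
\end{itemize}
In (iii) and (iv) the set of families described is $\cA$.
\end{theorem}

\begin{proof}
We begin with part (ii). If $\Phi(\eta')=h$, then \eqref{E:recover} holds for both $\eta$ and $\eta'$, and \eqref{E:fiber} follows. Conversely, \eqref{E:fiber} implies that $\Phi(\eta')$ agrees with $h$ wherever $h>0$. By Lemma~\ref{L:product},
\[
\sum_{|x|=n}\pi(x)\Phi(\eta')(x)\le1=\sum_{|x|=n}\pi(x)h(x),
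\]
so $\Phi(\eta')$ vanishes wherever $h$ does. This proves the first assertion. Since $\Pi$ is compact and $\Phi$ is continuous, $\Phi(\eta_n)\to h$ if and only if every limit point $\eta'$ of $(\eta_n)$ satisfies $\Phi(\eta')=h$. The second assertion therefore follows from the first.

Next consider part (i). Let $\eta\in\cB_\ex$. Under $\bQ_\eta$ we have $\tau^u=|\eta^u|$ almost surely. We claim that almost surely
\begin{equation}
\label{E:limits}
A_\infty^u=|\eta^u|,\qquad X_n^u\to\eta^u,\qquad
(X_n^u)^v\to(\eta^u)^v\quad\text{for all $v\in\beta(u)$.}
\end{equation}
At a given vertex the first relation implies the other two. This follows from \eqref{E:deterministic} if $|\eta^u|=\infty$, and otherwise from the fact that $Y^u$ is at $\eta^u$ at time $|\eta^u|$. The first relation holds at the root. At any other vertex it follows from \eqref{E:clocks}, balance, and the third relation at the predecessors. This proves the claim by induction.

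By \eqref{E:limits} and Lemma~\ref{L:product}, $h:=\Phi(\eta)$ is harmonic with loads $|\eta^u|$. By the continuity of $\Phi$, we have $X_n\to h$ almost surely under $\bP_h$. Thus $h$ is extremal by (F2).

If $\eta'\in\cB_\ex$ has the same image, then $|\eta'^u|=c^u(h)=|\eta^u|$. The functions $\eta^u$ and $\eta'^u$ agree up to this size by (ii), and both vanish beyond it. Hence $\eta'=\eta$.

For surjectivity let $h\in\partial_\ex\SSS$. By \eqref{E:closure}, $h=\Phi(\eta')$ for some $\eta'\in\Pi$. Work under $\bQ_{\eta'}$, where $X$ has law $\bP_h$ and so has a trivial tail $\sigma$-field. Each $A_\infty^u=\lim_n|X^u_n|$ is then almost surely constant. If the constant is finite, then $X_n^u$ is eventually constant, and its final value is almost surely equal to a fixed state $\eta^u\in\SSS^u$. If the constant is infinite, then $\tau^u=\infty$ almost surely, so $\eta'^u$ is harmonic. Moreover, $Y_k^u$ is then the only state of size $k$ among $X_n^u$, $n\ge k$. Up to null sets, tail events of $Y^u$ are therefore tail events of $X$. By (F2), $\eta^u:=\eta'^u$ is extremal.

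In both cases \eqref{E:limits} holds for the family $\eta$ just defined. Letting $n\to\infty$ in \eqref{E:clocks} shows that $\eta\in\cB_\ex$. Finally, $\Phi(\eta)=\lim_n\Phi(X_n)=h$ by (F2).

Now consider part (iii). The set described there is the projection of a closed subset of $\Pi\times\check W^{\bN_0}$, so it is compact. States $y^{u_0},y^{u_1},\ldots$, finitely or infinitely many, solve \eqref{E:balance} if and only if there are $s_0,s_1,\ldots\in W$ with $(y^{u_k},s_k,s_{k+1})\in F^{u_k}$. Indeed, the rule for passing from $s_k$ to $s_{k+1}$ gives $s_k^{u_k}=\sum_{u\in\alpha(u_k)}(y^u)^{u_k}$ for $k\ge1$. Hence the set contains $\SSS$, and so it contains $\cA$.

Conversely, let $\eta$ and $(p_k)$ be as in (iii). Fix $N\ge1$ and open neighborhoods $U_k$ of $\eta^{u_k}$ for $k<N$. Put $D_N:=W$, and for $k=N-1,\ldots,0$ put
\[
D_k:=\{s\in W:(\xi,s,s')\in F^{u_k}\text{ for some $\xi\in U_k$ and $s'\in D_{k+1}$}\}.
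\]
Recall that the closure $\bar D$ in $\check W$ of a set $D\subseteq W$ is open and meets $W$ in $D$. We show by downward induction that $p_k\in\bar D_k$. This is clear for $k=N$. If $p_{k+1}\in\bar D_{k+1}$, then $U_k\times\check W\times\bar D_{k+1}$ is an open neighborhood of $(\eta^{u_k},p_k,p_{k+1})$. This triple therefore lies in the closure of the part of $F^{u_k}$ inside that neighborhood. Projecting to the middle coordinate gives $p_k\in\bar D_k$.

In particular, $D_0\ne\emptyset$. Starting from $s_0\in D_0$, choose successively triples $(y^{u_k},s_k,s_{k+1})\in F^{u_k}$ with $y^{u_k}\in U_k$ and $s_{k+1}\in D_{k+1}$. By Lemma~\ref{L:states}, $(y^{u_k})_{k<N}$ extends to an element of $\SSS$. Thus $\eta\in\cA$, and (iii) follows from \eqref{E:closure}.

Finally consider part (iv). The sums are finite and addition is continuous on $\bar\bN_0$. So the set described is again compact and contains $\SSS$, hence $\cA$.

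Conversely, take points $z^u=(\eta^u,k^u,m^u)$ as in (iv). We construct recursively states $y_n^u$ that converge to $z^u$ in $\hat\SSS^u$. At the root any such sequence will do. Once the predecessors of $v$ have been treated, the integers
\[
k_n^v:=\Big(\sum_{u\in\alpha(v)}(y_n^u)^v-1\Big)_+
\]
converge to $k^v$. We can choose $y_n^v\to z^v$ with $|y_n^v|=k_n^v$. If $k^v=\infty$, this follows from steadiness. If $k^v<\infty$, take any sequence of states converging to $z^v$ and alter finitely many terms. By Lemma~\ref{L:states}, $y_n\in\SSS$. Hence $\eta\in\cA$.
\end{proof}

The following description of the tail $\sigma$-field should be compared with \cite[Proposition~10.2]{EGW}, where each vertex must have finitely many successors and its routing chain must have exactly one unbounded coordinate.

\begin{corollary}
For any trickle-down chain, let $Y_\infty^u$ be the limit of $Y^u$ in $\bar\SSS^u$. Up to null sets, the tail $\sigma$-field of $X$ is generated by the random variables $Y^u_{A_\infty^u}$, $u\in\II$.
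\end{corollary}

\begin{proof}
These variables are the almost sure limits of $X_n^u$, so they are tail measurable. Their image under $\Phi$ is the Doob-Martin limit of $X$, which generates the tail $\sigma$-field by (F1).
\end{proof}

\section{Surplus particles and extremality}
\label{S:surplus}

In this section all routing chains are locally finite. Say that an edge $u\to v$ \emph{overshoots} at $\theta\in\partial\SSS^u$ if there are states $\zeta_n\to\theta$ with $\zeta_n^v>\theta^v$ for all $n$. By \eqref{E:lsc}, if it does not overshoot at $\theta$, then $\zeta_n\to\theta$ implies $\zeta_n^v\to\theta^v$. Consider three conditions.
\begin{itemize}
\item[(A)] No edge overshoots at any boundary point.
\item[(B)] For all edges $u\to v$ and all $\theta\in\partial\SSS^u$ we have $\theta^v\in\{0,\infty\}$.
\item[(C)] The graph $\II$ is a tree, and no edge $u\to v$ overshoots at a point $\theta$ with $\theta^v\ge2$.
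\end{itemize}

\begin{theorem}
\label{T:balanced}
\begin{itemize}
\item[(i)] Suppose that (B) or (C) holds, and that every point of every $\partial\SSS^u$ is a limit of states $\zeta_n$ with $|\zeta_n|=n$. Then $\Phi$ is a bijection from $\cB$ onto $\partial\SSS$, and $c^u(\Phi(\eta))=|\eta^u|$ for $\eta\in\cB$.
\item[(ii)] Suppose that (A), (B) or (C) holds, and that $\partial\SSS^u=\partial_\ex\SSS^u$ for all $u$. Then $\partial\SSS=\partial_\ex\SSS$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider part (i), and let $\eta\in\cB$. Under $\bQ_\eta$, induction on $\II$ gives $A_\infty^u\le|\eta^u|=\tau^u$ and $(X_n^u)^v\le(\eta^u)^v$. So $h:=\Phi(\eta)$ is harmonic. If $c^u(h)=|\eta^u|$, then by \eqref{E:recover} the essential supremum of $\lim_n(X_n^u)^v$ is $(\eta^u)^v$. Under (C) the sum in \eqref{E:clocks} has one term. Under (B), induction shows that every $\eta^u$ is $0$ or a boundary point, so every $(\eta^u)^v$ is $0$ or $\infty$. In both cases it follows inductively that $c^v(h)=|\eta^v|$ for all $v$. Injectivity on $\cB$ now follows from Theorem~\ref{T:main}(ii), just as it did on $\cB_\ex$.

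To identify the image we use the following observation. Fix $v\ne\hat 0$ and points $\eta^u\in\bar\SSS^u$, $u\in\alpha(v)$, each of which is $0$ or a boundary point in case (B). Suppose that states $y_n^u$ converge to $\eta^u$ whenever $\eta^u\ne0$. Then
\begin{equation}
\label{E:nosurplus}
\Big(\sum_{u\in\alpha(v)}(y_n^u)^v-1\Big)_+\to
k:=\Big(\sum_{u\in\alpha(v)}(\eta^u)^v-1\Big)_+\quad\text{provided that $k>0$.}
\end{equation}
For $k=\infty$ this follows from \eqref{E:lsc}. The case $0<k<\infty$ cannot occur under (B). Under (C) the only predecessor $u$ then has $(\eta^u)^v=k+1\ge2$. Either $y^u_n$ is eventually constant, or $\eta^u$ is a boundary point at which the edge does not overshoot. This proves \eqref{E:nosurplus}.

Given $\eta\in\cB$, use \eqref{E:nosurplus} and the assumption on $\partial\SSS^u$ to choose recursively the components of states $y_n\in\SSS$ such that $|y_n|=n$ and $y_n^u\to\eta^u$ whenever $\eta^u\ne0$. By Theorem~\ref{T:main}(ii), $y_n\to\Phi(\eta)$. Hence $\Phi(\eta)\in\partial\SSS$.

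Conversely, any boundary point is $\Phi(\eta')$ for a limit $\eta'\in\Pi$ of states $y_n$ with $|y_n|\to\infty$. Put $\eta^{\hat 0}:=\eta'^{\hat 0}$. Recursively, with $k$ as in \eqref{E:nosurplus}, put $\eta^v:=0$ if $k=0$ and $\eta^v:=\eta'^v$ otherwise. Then $\eta\in\cB$ by \eqref{E:nosurplus}, and $\Phi(\eta')=\Phi(\eta)$ by Theorem~\ref{T:main}(ii).

In part (ii) we have $\cB=\cB_\ex$. By Theorem~\ref{T:main}(i) it suffices to show that $\partial\SSS\subseteq\Phi(\cB)$. Under (B) or (C) this follows from (i) and (F2). Under (A), sizes and coordinates converge along every convergent sequence in $\SSS^u$. So \eqref{E:balance} passes to the limit, and the family $\eta'$ above is itself balanced.
\end{proof}

\begin{remark}
Hypothesis~4.6 of \cite{EGW} implies that each routing chain is locally finite, and that its boundary points $\theta$ correspond to vectors $\rho$ of limiting proportions, each attained along a trajectory. It also implies that $\theta^v=\infty$ if $\rho^v>0$ and $\theta^v\le1$ if $\rho^v=0$. Theorem~4.14 of \cite{EGW} asserts that a point of $\partial\SSS$ amounts to a choice of such a vector at every vertex that is reached from the root along edges of positive proportion.

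On a tree, (C) holds under that hypothesis, and these choices are exactly the balanced families, with $\eta^u=0$ at the remaining vertices. The assertion is then a special case of Theorem~\ref{T:balanced}(i), with the kernel given by \eqref{E:Phi} and the topology by Theorem~\ref{T:main}(ii). The same is true on any graph if (B) holds. The next example shows that on general graphs some such addition to the hypothesis is needed.
\end{remark}

\begin{example}
Take a ray $\hat 0=w_0\to w_1\to\cdots$ and a vertex $v$ with edges $w_0\to v$ and $w_1\to v$. Give $v$ two successors $a$ and $b$, each the start of a new ray. Let $w_0$ and $w_1$ send the first particle that they route to $v$, and all later ones along the ray. Let $Y^v$ be the P\'olya urn. All other routing chains are deterministic.

A deterministic routing chain has kernel $\mathbf 1\{|\xi|\le|\zeta|\}$ and a single boundary point, and here its edges of proportion zero carry one particle. So Hypothesis~4.6 of \cite{EGW} holds. Only the vertices $w_i$ are reached along edges of positive proportion, and \cite[Theorem~4.14]{EGW} predicts a single boundary point. However, $v$ receives two particles and sends the second one to $a$ or to $b$. The chain $X$ has two trajectories, which never meet again after they separate, and there are two boundary points $h_a$ and $h_b$.

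Now add an edge $w_2\to v$ and let $Y^{w_2}$ be a P\'olya urn. Let $h_a$ and $h_b$ denote the two extremal points for which $w_2$ sends nothing to $v$. Take states $y_n$ of size $n$ with $(y_n^{w_2})^v=\lfloor\sqrt n\rfloor$ and $(y_n^v)^a/|y_n^v|\to t$. By Lemma~\ref{L:product}, they converge to $th_a+(1-t)h_b$. Thus non-extremal points can occur even if all routing chains are steady and have only extremal boundary points.
\end{example}

We now show that the conditions in Theorem~\ref{T:balanced}(ii) are sharp. Call $Y^u$ \emph{full} if $2\le\#\beta(u)<\infty$ and every step from $\xi$ to $\xi+e_v$ has positive probability.

\begin{lemma}
\label{L:surplus}
Suppose that $Y^v$ is full and that there are states $y_n\to h\in\partial\SSS$ with $1\le c^v(h)<|y_n^v|$ for all $n$. Then $\partial\SSS\ne\partial_\ex\SSS$.
\end{lemma}

\begin{proof}
We may assume that $y_n$ converges in $\Pi$. Put $c:=c^v(h)$ and $\xi:=ce_a+e_b$ for distinct $a,b\in\beta(v)$. By \eqref{E:mean}, applied to $Y^v$ and the constant function $1$, there is a state $\zeta_n$ with $|\zeta_n|=|y_n^v|$ and $K^v(\xi,\zeta_n)\ge1$. Keep $y_n^u$ for $u<v$, replace $y_n^v$ by $\zeta_n$, and extend by Lemma~\ref{L:states}. Let $\eta\in\Pi$ be a limit point of the new states, and put $h':=\Phi(\eta)\in\partial\SSS$.

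Nothing has changed at the vertices $u<v$, so $c^v(h')=c$. The excessive function $\eta^v$ is positive at $\xi$, hence at $ce_a$ and at $(c-1)e_a+e_b$. By \eqref{E:recover}, each of these two states of size $c$ is the final value of $X^v$ with positive $\bP_{h'}$-probability. By (F2), $h'$ is not extremal.
\end{proof}

\begin{theorem}
\label{T:sharp}
\begin{itemize}
\item[(i)] Let $\II$ be a tree with full routing chains. Then $\partial\SSS=\partial_\ex\SSS$ if and only if $\partial\SSS^u=\partial_\ex\SSS^u$ for all $u$ and (C) holds.
\item[(ii)] Let $\cY$ be a non-empty collection of full routing chains. The equality $\partial\SSS=\partial_\ex\SSS$ holds for every trickle-down chain whose routing chains are copies of members of $\cY$ if and only if the members of $\cY$ have only extremal boundary points and either all of them satisfy (A) or all of them satisfy (B).
\end{itemize}
\end{theorem}

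\begin{proof}
In both parts, sufficiency is Theorem~\ref{T:balanced}(ii).

For necessity in (i), fix $u$ and states $\zeta_n\to\theta\in\partial\SSS^u$. Choose $y_n\in\SSS$ with $y_n^u=\zeta_n$ such that each vertex $w<u$ has sent all its particles towards $u$. Along a subsequence, $y_n$ converges in $\Pi$ to some $\eta$. Under $\bQ_\eta$ the vertices $w<u$ still send all particles towards $u$, so $h:=\Phi(\eta)\in\partial\SSS$ has $c^u(h)=\infty$. As $h$ is extremal, parts (i) and (ii) of Theorem~\ref{T:main} show that $\theta=\eta^u$ is extremal. If $\zeta_n^v>\theta^v\ge2$ for all $n$, then $1\le c^v(h)=\theta^v-1<|y_n^v|$, which contradicts Lemma~\ref{L:surplus}.

For necessity in (ii), part (i) shows that the members of $\cY$ have only extremal boundary points. Suppose that a member $Y$ overshoots along $\zeta_n\to\theta$, and that a member $Y'$ has a boundary point $\theta'$ with a coordinate equal to $k$, where $1\le k<\infty$. Both $\theta$ and $\theta'$ also have an infinite coordinate.

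Place $Y$ at the root, with the overshooting edge leading to a vertex $v$ and an infinite coordinate of $\theta$ leading to a vertex $a$. Place $Y'$ at $a$, with the coordinate of value $k$ leading to $v$ and an infinite coordinate of $\theta'$ leading to a vertex $b$. Place $Y'$ at $b$ as well, again with the coordinate of value $k$ leading to $v$. Let all other edges lead to new vertices, and use any member of $\cY$ at $v$ and at the new vertices.

By \eqref{E:lsc} and (F2) there are states $y_n$ with $y_n^{\hat 0}=\zeta_n$, $y_n^a\to\theta'$ and $y_n^b\to\theta'$. By \eqref{E:deterministic}, any limit point $h$ has $c^v(h)=\theta^v+2k-1\ge1$. By \eqref{E:lsc}, $|y_n^v|\ge\theta^v+2k$ for large $n$. This again contradicts Lemma~\ref{L:surplus}.
\end{proof}

\section{Chains with a prescribed boundary}
\label{S:prescribed}

A non-extremal boundary point of a routing chain may be approachable only at special times. Whether several routing chains can approach such points together then depends on how their special times fit together. We show that this produces a very large class of boundaries.

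\subsection{Routing chains on a strip}

Write $[n,d]$ for the point $(i,j)\in\bN_0^2$ with $i+j=n$ and $i-j=d$. Given $t_1,t_2,\ldots\in[0,1]$, consider the routing chain that moves from $[0,0]$ to $[1,1]$ or $[1,-1]$ with equal probability, and that for $m\ge1$ moves
\begin{itemize}
\item from $[2m-1,1]$ to $[2m,0]$ with probability $2^{-m}t_m$, and otherwise to $[2m,2]$;
\item from $[2m-1,-1]$ to $[2m,0]$ with probability $2^{-m}(1-t_m)$, and otherwise to $[2m,-2]$;
\item from $[2m,0]$ to $[2m+1,1]$ with probability $t_m$, and otherwise to $[2m+1,-1]$;
\item from $[2m,\pm2]$ to $[2m+1,\pm1]$.
\end{itemize}
By induction, $\pi([2m-1,\pm1])=\frac12$ and $\pi([2m,0])=2^{-m-1}$. In particular, the state space does not depend on $(t_m)$. For $n\ge1$ define the \emph{weight} $\omega([n,d])$ to be $1$ if $d>0$, to be $0$ if $d<0$, and to be $t_{n/2}$ if $d=0$.

\begin{lemma}
\label{L:strip}
This chain has exactly two extremal harmonic functions $h_0$ and $h_1$. Put $h_t:=th_1+(1-t)h_0$. States with $|\zeta_n|\to\infty$ converge if and only if $\omega(\zeta_n)$ converges to some $t$, and then their limit is $h_t$.
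\end{lemma}

\begin{proof}
By the Borel-Cantelli lemma, $d$ is either eventually positive or eventually negative. Call these events $B_1$ and $B_0$. Each has probability $\frac12$. Put $h_i(\xi):=2\bP(B_i\mid Y_{|\xi|}=\xi)$. This function is harmonic and its transform is $\bP(\cdot\mid B_i)$, so $h_0\ne h_1$. We have
\[
K(\xi,[2m-1,1])=2\bP\{Y_{2m-1}=[2m-1,1]\mid Y_{|\xi|}=\xi\}\to h_1(\xi),
\]
and likewise $K(\xi,[2m-1,-1])\to h_0(\xi)$. From a state $\zeta$ of size $2m$, the backward chain moves to $[2m-1,1]$ with probability $\omega(\zeta)$. Therefore $K(\xi,\zeta)-h_{\omega(\zeta)}(\xi)\to0$ as $|\zeta|\to\infty$, which gives the criterion for convergence. By (F2), $h_0$ and $h_1$ are extremal. Any other boundary point is a proper mixture of the two.
\end{proof}

\subsection{Strip chains on the binary tree}

Let $\II=\{0,1\}^\star$ be the tree of finite binary words, with root $\emptyset$ and edges $u\to u0$ and $u\to u1$. Write $\ell(u)$ for the length of $u$.

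\begin{theorem}
\label{T:prescribed}
Let $\Gamma\subseteq[0,1]^\II$ be non-empty, closed, and stable under changing any one coordinate to $0$ or to $1$. Let $\Gamma^u$ be its projection to the coordinate $u$. There are strip chains $Y^u$, $u\in\II$, such that $\partial\SSS^u=\{h^u_t:t\in\Gamma^u\}$ and the map
\begin{equation}
\label{E:cube}
(t^u)_{u\in\II}\mapsto\Phi\big((h^u_{t^u})_{u\in\II}\big)
\end{equation}
is a homeomorphism from $\Gamma$ onto $\partial\SSS$. It takes $\{0,1\}^\II$ onto $\partial_\ex\SSS$.
\end{theorem}

\begin{proof}
Choose a sequence $(\gamma_j)$ in $\Gamma$ that has every point of $\Gamma$ as a limit point. At $u$ use the parameters
\[
t_m^u:=\begin{cases}\gamma_j^u,&\text{if $2m+2=2^{j-\ell(u)}$ for some $j$},\\0,&\text{otherwise.}\end{cases}
\]
Since $0,1\in\Gamma^u$, Lemma~\ref{L:strip} gives the stated form of $\partial\SSS^u$.

For $y\in\SSS$ put $b^u:=|y^u|+2$. If $y^u=[n,d]$ and $u\to v$, then \eqref{E:balance} gives $b^v=\max\{(b^u\pm d)/2,\,2\}$. Hence $|b^v-b^u/2|\le1$, and by induction
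\begin{equation}
\label{E:halving}
\big|2^{\ell(u)}b^u-b^\emptyset\big|\le2^{\ell(u)+1}.
\end{equation}
So all clocks tend to infinity and all loads are infinite. By Lemma~\ref{L:product} and Theorem~\ref{T:main}(ii), the continuous map \eqref{E:cube} is injective on $\prod_u\Gamma^u$. It remains to show that the limits of the vectors $(\omega(y_n^u))_{u\in\II}$, taken over sequences of states with $|y_n|\to\infty$, are exactly the points of $\Gamma$.

Let $y_j^u:=[2^{j-\ell(u)}-2,0]$ for $\ell(u)<j$, and $y_j^u:=0$ otherwise. This is the state in which exactly the words of length less than $j$ are occupied. We have $\omega(y_j^u)=\gamma_j^u$ for $\ell(u)\le j-2$. So every point of $\Gamma$ is a limit along a subsequence.

Conversely, suppose that $|y_n|\to\infty$ and $\omega(y_n^u)\to t^u$ for all $u$. Let $2^{j_n}$ be a power of two nearest to $|y_n|+2$. Passing to a subsequence, assume that $\gamma_{j_n}\to\gamma\in\Gamma$. Fix $u$. If $\omega(y_n^u)\notin\{0,1\}$, then $2^{\ell(u)}(|y_n^u|+2)=2^j$ and $\omega(y_n^u)=\gamma_j^u$ for some $j$. For large $n$, \eqref{E:halving} forces $j=j_n$. Hence $t^u\in\{0,1,\gamma^u\}$ for every $u$. As $\Gamma$ is stable and closed, $(t^u)_{u\in\II}\in\Gamma$.

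The assertion about extremal points follows from Theorem~\ref{T:main}(i).
\end{proof}

\begin{example}
For $r\in\bN\cup\{\infty\}$, let $\Gamma$ be the set of points with at most $r$ coordinates in $(0,1)$. This set has topological dimension $r$: for finite $r$ it is a countable union of products of $[0,1]^r$ with a Cantor set. Yet for every $r$ the routing chains have the same state space, each $\partial\SSS^u$ is a line segment, and all coordinates of its points are infinite. So these data do not determine even the dimension of $\partial\SSS$. For finite $r$ the example also shows that steadiness cannot be dropped from Theorem~\ref{T:main}(iv), nor the assumption on $\partial\SSS^u$ from Theorem~\ref{T:balanced}(i).
\end{example}

\section{The Catalan tree process}
\label{S:Catalan}

\subsection{The Catalan urn}

Let $C_n:=\frac1{n+1}\binom{2n}n$. The \emph{Catalan urn} is the routing chain $Y$ on $\bN_0^2$ with
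\[
\pi(i,j)=\frac{C_iC_j}{C_{n+1}},\quad n=i+j;
\]
see \cite{LW} and \cite[Section~11]{EGW}. Its transition probabilities were computed by Caraceni and Stauffer \cite{CS}; see also \cite[Section~2.2]{CCS}. The urn moves from $(i,j)$ to $(i+1,j)$ with probability
\[
\frac{(i+1)(2i+1)(i+3j+3)}{(n+1)(n+2)(2n+3)}.
\]
Since $\pi(i+1,j)/\pi(i,j)=\frac{(2i+1)(n+3)}{(i+2)(2n+3)}$, the backward chain moves from $(i,j)$ to $(i-1,j)$ with probability
\begin{equation}
\label{E:backward}
p(i,j):=\frac{i(i+1)(i+3j+2)}{n(n+1)(n+2)},
\end{equation}
and by symmetry to $(i,j-1)$ with probability $p(j,i)=1-p(i,j)$.

Write $D_n$ for the first coordinate of $Y_n$ minus the second. The main task is to show that all sequences whose two coordinates tend to infinity have the same limit, however unbalanced they are.

\begin{lemma}
\label{L:even}
If $h$ is a limit of states $(i_n,j_n)$ with $\min\{i_n,j_n\}\to\infty$, then $\bE_h[D_m^2]\le m+2$ for all $m$, and $D_m/m\to0$ holds $\bP_h$-almost surely.
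\end{lemma}

\begin{proof}
Put $V(i,j):=\frac1{i+1}+\frac1{j+1}$. By \eqref{E:backward}, the expected increase of $V$ in a backward step from $(i,j)$ is at most
\[
\frac{(i+3j+2)+(j+3i+2)}{n(n+1)(n+2)}=\frac2n-\frac2{n+2},
\]
with equality if $i,j\ge1$. Sum over $n>m$ and use $V(i_n,j_n)\to0$ to obtain
\[
\bE_h[V(Y_m)]\le\frac2{m+1}+\frac2{m+2}.
\]
On the other hand,
\[
V(Y_m)=\frac{4(m+2)}{(m+2)^2-D_m^2}\ge\frac4{m+2}+\frac{4D_m^2}{(m+2)^3}.
\]
Hence $\bE_h[D_m^2]\le\frac{(m+2)^2}{2(m+1)}\le m+2$. By Chebyshev's inequality and the Borel-Cantelli lemma, $D_m/m\to0$ almost surely along the perfect squares. This extends to all $m$ because $|D_{m+1}-D_m|=1$.
\end{proof}

The next proof couples two backward chains so that they cannot cross. This is a familiar device for chains on Pascal's triangle; see, for example, \cite{GP}.

\begin{lemma}
\label{L:unique}
There is at most one harmonic function $h$ for which $D_m/m\to0$ holds $\bP_h$-almost surely.
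\end{lemma}

\begin{proof}
By \eqref{E:backward}, a backward step from a state with $i+j=l$ and $i-j=d$ decreases the difference on average by
\[
\phi_l(d):=p(i,j)-p(j,i)=\frac dl\left(1+\frac{l^2-d^2}{2(l+1)(l+2)}\right).
\]
For distinct $d,\tilde d\in[-l/2,l/2]$,
\begin{equation}
\label{E:slope}
\frac{\phi_l(d)-\phi_l(\tilde d)}{d-\tilde d}
=\frac1l\left(1+\frac{l^2-d^2-d\tilde d-\tilde d^2}{2(l+1)(l+2)}\right)\ge\frac1l.
\end{equation}

Let $h$ and $\tilde h$ both have the stated property, and fix $1\le m<n$. Start two backward chains at level $n$, with the laws of $Y_n$ under $\bP_h$ and $\bP_{\tilde h}$. Run them independently until they meet, and together afterwards. Let $D_l$ and $\tilde D_l$ be their differences at level $l$, and put $\Delta_l:=D_l-\tilde D_l$.

The process $\Delta$ is even, changes by at most $2$ at each step, and is absorbed at $0$. It therefore never changes sign, and
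\[
\bE\big[|\Delta_{l-1}|\bigm|(D_r,\tilde D_r)_{l\le r\le n}\big]
=|\Delta_l|-\operatorname{sgn}(\Delta_l)\big(\phi_l(D_l)-\phi_l(\tilde D_l)\big).
\]
Let $G_l$ be the event that $|D_r|\le r/2$ and $|\tilde D_r|\le r/2$ for all $l<r\le n$. The event $G_{l-1}$ is contained in $G_l$ and is determined by the levels $l,\ldots,n$. So \eqref{E:slope} gives
\[
\bE\big[|\Delta_{l-1}|;G_{l-1}\big]\le\frac{l-1}l\,\bE\big[|\Delta_l|;G_l\big].
\]
Iterating, we obtain
\[
\bP\{\Delta_m\ne0\}\le\frac mn\,\bE|\Delta_n|+\varepsilon_m,
\]
where $\varepsilon_m:=(\bP_h+\bP_{\tilde h})\{|D_r|>r/2\text{ for some }r>m\}$. By bounded convergence, $\bE|\Delta_n|/n\to0$ as $n\to\infty$. Hence $\pi(\xi)|h(\xi)-\tilde h(\xi)|\le\varepsilon_m$ whenever $|\xi|\le m$. Since $\varepsilon_m\to0$, we conclude that $h=\tilde h$.
\end{proof}

\begin{proposition}
\label{P:urn}
The identity on $\bN_0^2$ extends to a homeomorphism from $\bar\bN_0^2$ onto the Doob-Martin compactification of the Catalan urn. The image of $(k,l)$ has coordinates $k$ and $l$ in the sense of Section~\ref{S:main}, and every boundary point is extremal.
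\end{proposition}

\begin{proof}
By Lemmas~\ref{L:even} and~\ref{L:unique} and compactness, all sequences of states tending to $(\infty,\infty)$ converge to one harmonic function $h$. Under $\bP_h$ we have $D_m/m\to0$, so $Y_m$ is almost surely such a sequence. Thus $h$ has coordinates $(\infty,\infty)$, and it is extremal by (F2).

Next fix $k\in\bN_0$, and let $h$ be a limit point of $(k,j)$ as $j\to\infty$. Since $p(k,r)=O(r^{-2})$,
\[
\bP_h\{Y_{k+l}=(k,l)\}=\prod_{r>l}(1-p(k,r))\to1\quad\text{as $l\to\infty$.}
\]
By \eqref{E:mean}, $h(\xi)=\lim_lK(\xi,(k,l))$, so the whole sequence converges to $h$. The first coordinate of $Y_m$ is non-decreasing and equals $k$ with $\bP_h$-probability tending to one. It is therefore eventually equal to $k$. Thus $h$ has coordinates $(k,\infty)$, and it is extremal by (F2). The points $(\infty,k)$ are treated symmetrically.

We have defined a map on $\bar\bN_0^2$ that preserves limits of sequences from the dense subset $\bN_0^2$. By a diagonal argument it is continuous. It is injective because it preserves coordinates, and it is surjective because its image is compact and contains all states.
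\end{proof}

\subsection{Catalan trees}

The \emph{Catalan tree process} is the trickle-down chain on $\{0,1\}^\star$ with a Catalan urn at every vertex. We identify a state with its tree of occupied vertices. At time $n$ this tree is uniformly distributed on the binary trees with $n+1$ vertices \cite{LW}.

Let $\TT$ be the set of all finite or infinite subtrees of $\{0,1\}^\star$ that contain the root. It is compact in the topology of pointwise convergence of indicator functions, and the finite trees are dense in it.

\begin{theorem}
\label{T:Catalan}
The identity on finite trees extends to a homeomorphism from $\TT$ onto the Doob-Martin compactification of the Catalan tree process. Every boundary point is extremal. Under the transform corresponding to an infinite tree $\ttt$, almost surely $\bigcup_nX_n=\ttt$, and no other harmonic transform has this property.
\end{theorem}

\begin{proof}
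For $\ttt\in\TT$ put $\#\ttt(v):=\#\{w\in\ttt:v\le w\}$. Using Proposition~\ref{P:urn}, define $\eta(\ttt)\in\Pi$ by
\[
\eta(\ttt)^u:=(\#\ttt(u0),\#\ttt(u1))\in\bar\bN_0^2.
\]
The number $\min\{\#\ttt(v),k\}$ depends only on the first $k$ generations below $v$. Hence $\ttt\mapsto\eta(\ttt)$ is continuous, and it is clearly injective. For finite $\ttt$, the family $\eta(\ttt)$ is the state identified with $\ttt$. For infinite $\ttt$ it belongs to $\cB_\ex$, because $\#\ttt(v0)+\#\ttt(v1)=(\#\ttt(v)-1)_+$.

By Theorem~\ref{T:main}(i), the continuous map $\ttt\mapsto\Phi(\eta(\ttt))$ is injective and takes infinite trees to extremal boundary points. Its image is compact and contains $\SSS$ as a dense subset, so the image is $\bar\SSS$ and the map is a homeomorphism.

It follows that $\bigcup_nX_n=\ttt$ if and only if $X_n$ converges to $\Phi(\eta(\ttt))$. By (F2) this holds almost surely under the transform by $\Phi(\eta(\ttt))$. If it holds $\bP_h$-almost surely for a harmonic function $h$, then \eqref{E:mean} and bounded convergence give $h=\Phi(\eta(\ttt))$.
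\end{proof}

\end{document}
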